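\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\BN}{\mathbb N}
\newcommand{\BD}{\mathbb D}
\newcommand{\CB}{\mathcal B}
\newcommand{\CD}{\mathcal D}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\newcommand{\RC}{\mathrm C}
\newcommand{\m}{\mathfrak m}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Nor}{\mathrm{Nor}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{exampled}[dfn]{Example}
\theoremstyle{plain}
\newtheorem{cord}[dfn]{Corollary}
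\newtheorem{prpd}[dfn]{Proposition}
\newtheorem{thmd}[dfn]{Theorem}
\newtheorem{lemd}[dfn]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Algebras of formal functions]{Formal manifolds: an intrinsic characterization of the algebras of formal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Sun and Wang proved that taking global functions is a fully faithful contravariant functor from formal manifolds to topological $\C$-algebras. We determine its essential image. Every commutative $\C$-algebra has a canonical topology, defined by its derivations. We prove that it is the algebra of a second countable formal manifold if and only if this topology is Fr\'echet, the kernels of its characters are finitely generated, and the orbits of its automorphism group on the characters are open. No local model, involution, smooth functional calculus or regularity is assumed, and none of the three conditions can be omitted. We also determine exactly when the functor remains fully faithful after the topology is forgotten.
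\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and the main results}

A formal manifold, in the sense of Chen, Sun and Wang \cite{CSW1}, is a paracompact Hausdorff locally ringed space $(M,\CO)$ over $\C$ that is locally isomorphic to some $(\R^n)^{(k)}$. The latter is $\R^n$ with the structure sheaf $U\mapsto\RC^\infty(U)[[y_1,\dots,y_k]]$, where smooth functions are complex-valued. In this article we determine which algebras occur as $\CO(M)$.

\subsection{The motivation}
Formal manifolds include both smooth manifolds and formal power series algebras, and they underlie the theory of formal Lie groups in \cite{CSW2}. The algebra $\CO(M)$ carries a topology, called the smooth topology, which in charts is given by the $\RC^\infty$-convergence of each coefficient. The main theorem of \cite{CSW1} (Theorem 1.8 there) says that
\begin{equation}\label{functor}
(M,\CO)\mapsto\CO(M)
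\end{equation}
is a fully faithful contravariant functor to the category of topological $\C$-algebras. The objects of its essential image are called formal $\C$-algebras in \cite[Definition 5.6]{CSW1}, where they are not described in any other way. To have a duality like that of Gelfand and Naimark, one needs to recognize these algebras without knowing $M$ in advance.

This is a real problem even for smooth manifolds. The closest result that we know is due to Michor and Van\v zura \cite{MV}. They characterize the algebras $\RC^\infty(N;\R)$ among $\RC^\infty$-algebras, so that a smooth functional calculus is part of the data (see also \cite{KKM}). One of their conditions is that the localization at each point is isomorphic to the $\RC^\infty$-algebra of germs on some $\R^n$. The reconstruction theorem of Connes \cite{Co} assumes no local model, but it concerns compact manifolds and takes a spectral triple as its input. The characterization below uses the algebra alone. To our knowledge, it is new for smooth manifolds as well.

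\subsection{The derivation topology}
Unless otherwise stated, an algebra is a commutative unital $\C$-algebra with no topology. For an algebra $A$, let $X(A)$ be the set of all its characters, with the topology of pointwise convergence. For $f\in A$ and $a\in X(A)$, write $f(a)$ for the value of $a$ on $f$. Write $\ul f$ for the function $a\mapsto f(a)$, and $I_a$ for the kernel of $a$. The group $\Aut(A)$ of algebra automorphisms acts on $X(A)$ by homeomorphisms.

For $r\in\BN=\{0,1,2,\dots\}$, let $\CD_r(A)$ be the linear span of the operators
\[
g\,\delta_1\delta_2\cdots\delta_j:A\to A\qquad(g\in A,\ 0\le j\le r),
\]
where the $\delta_i$ are $\C$-linear derivations of $A$. The union $\CD(A)$ of these spaces is closed under composition. The support of $D\in\CD(A)$ is the closure of
\[
\{a\in X(A): (Df)(a)\ne0\text{ for some }f\in A\}.
\]
The following definition adapts \cite[Definition 4.1]{CSW1} to an arbitrary algebra.

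\begin{dfn}
The derivation topology of $A$ is the locally convex topology given by the seminorms
\[
\abs f_D:=\sup_{a\in X(A)}\abs{(Df)(a)},
\]
where $D\in\CD(A)$ has compact support. (An empty supremum is zero.)
\end{dfn}

\subsection{Formal algebras}
Our main result is the following.

\begin{thmd}\label{main}
An algebra $A$ is isomorphic to $\CO(M)$ for some second countable formal manifold $(M,\CO)$ if and only if the following conditions hold:
\begin{itemize}
\item[(F1)] $A$ is a Fr\'echet space under the derivation topology;
\item[(F2)] the ideal $I_a$ is finitely generated for every $a\in X(A)$;
\item[(F3)] every $\Aut(A)$-orbit in $X(A)$ is open.
\end{itemize}
In this case $M=X(A)$, and the derivation topology is the smooth topology.
\end{thmd}

No two of the conditions imply the third (see Section \ref{sec:examples}). It is not assumed that the functions $\ul f$ are stable under complex conjugation, that $A$ has partitions of unity or enough derivations, or that its completed local rings are regular. All of these are consequences.

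\begin{cord}\label{cor}
\textup{(a)} The functor \eqref{functor} is an anti-equivalence from the category of second countable formal manifolds to the category of algebras satisfying \textup{(F1)--(F3)}, with all algebra homomorphisms as morphisms. Smooth manifolds correspond to those algebras for which $\bigcap_a I_a=0$.

\noindent\textup{(b)} A topological $\C$-algebra is formal if and only if it is topologically isomorphic to a product of algebras satisfying \textup{(F1)--(F3)}, each with its derivation topology. Hence \eqref{functor} is an anti-equivalence from the category of all formal manifolds to the category of such products and continuous homomorphisms.
\end{cord}

\subsection{Structure of the paper}
Section \ref{sec:pre} contains the elementary properties of the derivation topology and the necessity of (F1)--(F3).

In Section \ref{sec:hom} we put a smooth structure on $X(A)$ by means of the next theorem. Here a Fr\'echet algebra is an algebra with a Fr\'echet topology for which the multiplication is continuous.

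\begin{thmd}\label{homog}
Let $A$ be a Fr\'echet algebra, and let $Y\subset X(A)$ be an orbit of a subgroup $G$ of $\Aut(A)$. Assume that $Y$ is locally compact and that $I_a$ is finitely generated for $a\in Y$. Then $Y$ has a $G$-invariant smooth atlas whose coordinates have the form $\re\ul f$ with $f\in A$, and in which all the functions $\ul f$ are smooth.
\end{thmd}

This may be compared with Gleason's theorem \cite{Gl} that a finitely generated maximal ideal of a Banach algebra gives rise to an analytic structure. The geometric part of our proof follows the strategy of Repov\v s, Skopenkov and \v S\v cepin \cite{RSS,Sk}, who proved that locally compact, ambiently $\RC^1$-homogeneous subsets of $\R^d$ are submanifolds. Higher regularity is obtained by prolongation, as in \cite{Wi,DS}. These results do not apply directly, since we are given neither an embedding of $Y$ in $\R^d$ nor ambient diffeomorphisms.

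In Section \ref{sec:formal} we show that $X(A)$ has no holomorphic directions, and construct a formal manifold on it. In Section \ref{sec:dense} we prove a density theorem, which identifies $A$ with the algebra of this formal manifold.

Section \ref{sec:morph} deals with homomorphisms. We write $\pi_0(M)$ for the set of connected components of $M$.

\begin{thmd}\label{morph}
Let $(M',\CO')$ be a formal manifold.

\noindent\textup{(a)} For every formal manifold $(M,\CO)$, every algebra isomorphism $\CO'(M')\to\CO(M)$ is induced by a unique isomorphism $M\to M'$.

\noindent\textup{(b)} The map $\mathrm{Mor}(M,M')\to\mathrm{Hom}_{\C\text{-}\mathrm{alg}}(\CO'(M'),\CO(M))$ is bijective for all formal manifolds $(M,\CO)$ if and only if every countably complete ultrafilter on $\pi_0(M')$ is principal.
\end{thmd}

The condition in (b) says that $\pi_0(M')$ is smaller than every measurable cardinal. Bijectivity was observed in \cite[Remark 5.12]{CSW1} when $M'$ has at most continuum many components. For smooth manifolds, (a) is due to Grabowski \cite{Gr} and Mr\v cun \cite{Mr}, and the ultrafilter argument used for (b) is found in \cite{Gr}.

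\section{Preliminaries on the derivation topology}\label{sec:pre}

In this section we draw the first consequences of (F1)--(F3), and verify these conditions for formal manifolds.

\subsection{Finitely generated maximal ideals}

\begin{lemd}\label{open}
Let $A$ be a Fr\'echet algebra, and let $a\in X(A)$ be such that $I_a$ is generated by $t_1,\dots,t_l$. Then every power $I_a^r$ is closed and of finite codimension. In particular, $a$ is continuous. For every continuous seminorm $p$ there is a continuous seminorm $p'$ such that every $f\in A$ with $p'(f)\le1$ can be written as
\[
f=f(a)+\sum_i t_ig_i\quad\text{with all }p(g_i)\le1 .
\]
\end{lemd}

\begin{proof}
The monomials in the $t_i$ of degree less than $r$ span $A/I_a^r$. The monomials of degree $r$ exhibit $I_a^r$ as the range of a continuous linear map $A^s\to A$. By the open mapping theorem, such a range is closed if it has finite codimension. The last assertion is the openness of the surjection $A^l\to I_a$, $(g_i)\mapsto\sum t_ig_i$.
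\end{proof}

\begin{lemd}\label{basic}
Assume that $A$ satisfies \textup{(F1)--(F3)}. Then $A$ is a Fr\'echet algebra, and all characters and all operators in $\CD(A)$ are continuous. For every $a\in X(A)$ there is $g\in A$ such that $g(a)\neq0$ and $\ul g$ has compact support. The space $X(A)$ is locally compact and $\sigma$-compact.
\end{lemd}

\begin{proof}
If $D,D'\in\CD(A)$ and $D$ has compact support, then so does $DD'$, and $\abs{D'f}_D=\abs f_{DD'}$. Thus $D'$ is continuous. In particular the multiplication is separately continuous, and hence continuous. The characters are continuous by Lemma \ref{open}.

Let $a\in X(A)$, and let $Y$ be its orbit, which is open and closed by (F3). Choose finitely many compactly supported $D_i\in\CD_r(A)$ such that $\abs{f(a)}\le\sum_i\abs f_{D_i}$ for all $f$. Let $K$ be the union of their supports, and put $\norm f_K:=\sup_K\abs{\ul f}$. By Leibniz's rule,
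\[
\abs{f(a)}^j\le\sum_i\abs{f^j}_{D_i}\le C_f\,j^r\norm f_K^{j-r}\qquad(j>r),
\]
with $C_f$ independent of $j$. Therefore $\abs{f(a)}\le\norm f_K$.

Let $B$ be the closure of $\{\ul f|_K: f\in A\}$ in $\RC(K)$. Its character space is a compact subset of $X(A)$ containing $K$ and $a$. Shilov's idempotent theorem says that every open and closed set of characters of a commutative Banach algebra is the support of an idempotent (see \cite[Chapter I, \S4]{Bo}). The idempotent of $B$ given by $Y$ is nonzero, so $Y$ meets $K$. Since $Y$ is open, some element $D_if$ is nonzero at a point of $Y$. Moving this point to $a$ by an automorphism, we obtain $g$.

The existence of $g$ shows that $X(A)$ is locally compact. For each continuous seminorm $p$, the characters bounded by $p$ form a compact set, and countably many of these sets cover $X(A)$.
\end{proof}

\subsection{Algebras of formal functions}
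Let $(M,\CO)$ be a formal manifold. We write $\m_a$ for the maximal ideal of the stalk $\CO_a$. For a union $Z$ of components of $M$, we write $1_Z$ for the corresponding idempotent.

Evaluation embeds $M$ topologically in $X(\CO(M))$, and this embedding is onto if $M$ is second countable (\cite[Lemma 5.8 and Theorem 5.1]{CSW1}). A formal function with no zero value is invertible (\cite[Lemma 2.2]{CSW1}), and hence
\begin{equation}\label{range}
f(a)\in\ul f(M)\qquad\text{for all }f\in\CO(M),\ a\in X(\CO(M)).
\end{equation}
By \cite[Example 4.2 and Lemma 4.6]{CSW1}, the smooth topology can be computed in any atlas.

\begin{prpd}\label{nec}
For every formal manifold $(M,\CO)$, the derivation topology of $\CO(M)$ equals the smooth topology. If $M$ is second countable, then $\CO(M)$ satisfies \textup{(F1)--(F3)}.
\end{prpd}

\begin{proof}
Put $A:=\CO(M)$. For $D\in\CD(A)$, let $S$ be the set of $a\in M$ such that $(Df)(a)\ne0$ for some $f$. We claim that $D$ has compact support if and only if $S$ is relatively compact in $M$.

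If $D$ has compact support, then every formal function is bounded on $S$. Every smooth function on the reduction of $M$ lifts to $A$ (\cite[Proposition 2.14]{CSW1}), so $S$ is relatively compact. Conversely, let $S$ be relatively compact, and let $Z$ be a finite union of components containing it. By \eqref{range}, every character annihilates $(1-1_Z)Df$. Thus a character that does not annihilate $D(A)$ factors through $\CO(Z)$, and is a point of $S$. This proves the claim.

By \cite[Proposition 3.8]{CSW1}, $D$ is a differential operator of the sheaf $\CO$. The claim and \eqref{range} now show that each seminorm of the derivation topology is one of those defining the smooth topology. On the other hand, the smooth topology is defined by the operators $g\,\partial_x^\alpha\partial_y^\beta$ with $g$ compactly supported in a chart. These belong to $\CD(A)$, because each partial derivative may be multiplied by a cut-off function equal to $1$ near $\supp g$. So the two topologies agree.

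Now let $M$ be second countable. Then (F1) follows from \cite[Corollary 4.7]{CSW1} and its proof. Choose a chart $(\R^n)^{(k)}$ centered at $a\in M$, and a formal function $h$ compactly supported in it with $h(a)=1$. By Hadamard's lemma, every $f\in I_a$ has the form $\sum x_if_i+\sum y_jf_j'$ on the chart. Hence
\[
f=(1-h^2)f+\sum_i(hx_i)(hf_i)+\sum_j(hy_j)(hf'_j),
\]
which proves (F2). A compactly supported diffeomorphism of $\R^n$ acts on $(\R^n)^{(k)}$ through the coefficients, and extends by the identity to an automorphism of $M$. This proves (F3).
\end{proof}

\section{Smoothness of homogeneous spectra}\label{sec:hom}

In this section we prove Theorem \ref{homog}, and we keep its notation and assumptions. We first find functions that serve as coordinates on a whole open set, then construct Lipschitz charts, and finally raise the regularity one derivative at a time.

\subsection{Uniform coordinates}
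Fix continuous seminorms $p_1\le p_2\le\cdots$ such that every continuous seminorm on $A$ is bounded by one of them. For a linear functional $\lambda$ on $A$, put
\[
\norm\lambda_m:=\sup\{\abs{\lambda(f)}: p_m(f)\le1\}\in[0,\infty].
\]
Let $\Der_a=(I_a/I_a^2)^*$ be the space of point derivations at $a$. Its dimension $e$ is finite and independent of $a\in Y$. In this subsection, $\abs v:=\sum\abs{v_i}$ for $v\in\C^l$.

\begin{lemd}\label{coord}
There are a nonempty open set $U\subset Y$, a tuple $t=(t_1,\dots,t_l)\in A^l$ and a continuous seminorm $p$ with the following properties.
\begin{itemize}
\item[(a)] For all $a,b\in U$ and $f\in A$, we have $\abs{f(a)-f(b)}\le p(f)\abs{t(a)-t(b)}$. In particular, $\ul t:U\to\C^l$ is a topological embedding.
\item[(b)] For all $a\in U$, $f\in A$ and $r\in\BN$, there is a polynomial $P$ with $f-P(t)\in I_a^r$.
\end{itemize}
\end{lemd}

\begin{proof}
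Let $V\subset Y$ be a nonempty open set whose closure $K$ in $Y$ is compact. By the Banach--Steinhaus theorem, we may assume that $\sup_K\abs{\ul f}\le p_1(f)$. For $a\in V$, let $\Lambda_a$ be the union of $\Der_a$ and the set of functionals $f\mapsto f(a)-f(b)$ with $b\in K$. Each $\lambda\in\Lambda_a$ annihilates the constants, and for some $b\in K$ it satisfies
\[
\lambda(fg)=f(a)\lambda(g)+\lambda(f)g(b)\qquad(f,g\in A).
\]
For each $c\in V$, choose a finite tuple $t^c$ of generators of $I_c$. Apply $\lambda$ to the decomposition at $c$ given by Lemma \ref{open}. For every $m$, this gives an integer $\nu(c,m)\ge m$ such that
\begin{equation}\label{key}
\norm\lambda_{\nu(c,m)}\le\abs{t^c(a)}\,\norm\lambda_m+\abs{\lambda(t^c)}\qquad(a\in V,\ \lambda\in\Lambda_a).
\end{equation}
The first term on the right is absent when $a=c$.

Put $\mu(a):=\nu(a,1)$ and $\mu'(a):=\nu(a,\mu(a))$. Taking $c=a$ and $m=1$ in \eqref{key}, we find a positive integer $C(a)$ such that
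\begin{equation}\label{reverse}
\norm\lambda_{\mu'(a)}\le\norm\lambda_{\mu(a)}\le\abs{\lambda(t^a)}\le C(a)\norm\lambda_{\mu'(a)}\qquad(\lambda\in\Lambda_a).
\end{equation}
In particular these norms are finite. The triple $(\mu(a),\mu'(a),C(a))$ takes only countably many values. By Baire's theorem, it has a constant value $(\mu,\mu',C)$ on a dense subset $E$ of some nonempty open set $V'\subset V$. Fix $c\in E$, and set
\[
t:=t^c,\qquad U:=\{a\in V':\abs{t(a)}<1/(2C)\}.
\]
Then $c\in U$. For $a\in E\cap U$ and $m=\mu$, the first term on the right of \eqref{key} is at most $\frac12\norm\lambda_{\mu'}$ by \eqref{reverse}. Hence
\begin{equation}\label{absorbed}
\norm\lambda_{\mu'}\le2\abs{\lambda(t)}\qquad(a\in E\cap U,\ \lambda\in\Lambda_a).
\end{equation}
Since $E\cap U$ is dense in $U$, this proves (a) with $p=2p_{\mu'}$.

Let $a\in U$ be the limit of a net $a_\gamma\in E\cap U$. By \eqref{absorbed}, the space $\Der_{a_\gamma}$ has a basis $\lambda_{\gamma,1},\dots,\lambda_{\gamma,e}$ whose values on $t$ are orthonormal in $\C^l$, and all these functionals are equicontinuous. A subnet converges pointwise to elements $\lambda_1,\dots,\lambda_e$ of $\Der_a$ whose values on $t$ are again orthonormal. As $\dim\Der_a=e$, no nonzero element of $\Der_a$ annihilates $t$. Thus the elements $t_i-t_i(a)$ span $I_a/I_a^2$, and (b) follows by induction on $r$.
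\end{proof}

\subsection{Lipschitz charts}
For $Z\subset\R^d$ and $z\in Z$, let $\Nor(z)$ be the cone of proximal normals. It consists of the vectors $v\in\R^d$ such that, for some constant $C$,
\begin{equation}\label{prox}
\langle v,z'-z\rangle\le C\abs{z'-z}^2\qquad\text{for all }z'\in Z.
\end{equation}
From now on, norms of vectors are Euclidean. It is equivalent to require \eqref{prox} only for $z'$ near $z$. The next lemma is a variant of the argument in \cite{RSS,Sk}.

\begin{lemd}\label{graph}
Let $Z\subset\R^d$ be nonempty and locally compact. Assume that the dimension $c$ of the span of $\Nor(z)$ is independent of $z\in Z$. Then some linear map $\R^d\to\R^{d-c}$ restricts to a bi-Lipschitz bijection from a nonempty open subset of $Z$ onto an open subset of $\R^{d-c}$.
\end{lemd}

\begin{proof}
For a linearly independent tuple $w=(w_1,\dots,w_c)$, let $\pi_w$ be the orthogonal projection onto $w^\perp$. Choose $\varepsilon_w>0$ so small that
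\begin{itemize}
\item if $\abs{\langle w_i,u\rangle}\le2\varepsilon_w\abs u$ for all $i$, then $\abs u\le2\abs{\pi_wu}$; and
\item if $\abs{v_i-w_i}\le\varepsilon_w$ for all $i$, then $v_1,\dots,v_c$ are independent modulo $w^\perp$.
\end{itemize}
Countably many of the sets $\{v:\max_i\abs{v_i-w_i}<\varepsilon_w\}$ cover the space of independent tuples. For the corresponding $w$ and for $C\in\BN$, let $F_{w,C}$ be the set of $z\in Z$ at which \eqref{prox} holds for some vectors $v_1,\dots,v_c$ with $\abs{v_i-w_i}\le\varepsilon_w$. These sets are closed in $Z$ and cover it. So some $F_{w,C}$ contains a nonempty open subset $W$ of $Z$, and we may assume that $C\cdot\mathrm{diam}\,W\le\varepsilon_w$.

For $z,z'\in W$, we apply \eqref{prox} at both points and get $\abs{\langle w_i,z'-z\rangle}\le2\varepsilon_w\abs{z'-z}$. Hence $\pi:=\pi_w$ is bi-Lipschitz on $W$. In particular $\pi(W)$ is locally closed in $w^\perp$.

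Suppose that $\pi(W)$ is not open. Choose $u_0\in w^\perp\setminus\pi(W)$ so close to a non-interior point of $\pi(W)$ that it has a nearest point $\pi(z)$ in $\pi(W)$, where $z\in W$. The nonzero vector $u:=u_0-\pi(z)\in w^\perp$ satisfies $2\langle u,z'-z\rangle\le\abs{z'-z}^2$ for $z'\in W$. Then $u,v_1,\dots,v_c$ are $c+1$ independent vectors in $\Nor(z)$, a contradiction.
\end{proof}

\begin{lemd}\label{lip}
Let $\{\CB_a\}_{a\in Y}$ be a $G$-invariant family, where $\CB_a$ is an $\R$-algebra of germs at $a$ of real continuous functions. Let $W\subset Y$ be a nonempty open set, and let $T:W\to\R^d$ be a topological embedding. Assume that for every $a\in W$, the components of $T$ belong to $\CB_a$, and every $h\in\CB_a$ has an expansion
\begin{equation}\label{expan}
h=h(a)+\langle v,T-T(a)\rangle+O(\abs{T-T(a)}^2)\qquad\text{for some }v\in\R^d.
\end{equation}
Then there is a linear map $\pi$ such that $\sigma:=\pi\circ T$ maps a nonempty open subset of $W$ homeomorphically onto an open subset of a Euclidean space, and $T\circ\sigma^{-1}$ is Lipschitz.
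\end{lemd}

\begin{proof}
Let $Q_a\subset\CB_a$ be the space of differences of two elements of $\CB_a$ having a local maximum at $a$. By homogeneity, $\dim\CB_a/Q_a$ does not depend on $a$.

Let $a\in W$. The space $Q_a$ contains every $h\in\CB_a$ such that $h-h(a)\le C\abs{T-T(a)}^2$ near $a$ for some $C$. Therefore the map
\[
\R^d\to\CB_a/Q_a,\qquad v\mapsto\langle v,T\rangle
\]
is surjective, and its kernel contains the cone $\Nor(T(a))$ of $T(W)$. Conversely, suppose that $\langle v,T\rangle=h_1-h_2$, where $h_1,h_2\in\CB_a$ have local maxima at $a$. Let $v_1,v_2$ be vectors as in \eqref{expan} for $h_1,h_2$. Then $v_1$, $v_2$ and $v-v_1+v_2$ all lie in $\Nor(T(a))$. So the kernel is the span of this cone, and Lemma \ref{graph} applies to $T(W)$.
\end{proof}

We call a homeomorphism $s$ from an open subset of $Y$ onto an open subset of $\R^n$ an admissible chart if its components have the form $\re\ul f$ with $f\in A$, and $\ul g\circ s^{-1}$ is locally Lipschitz for all $g\in A$. The group $G$ permutes these charts, and their transition maps are locally bi-Lipschitz.

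\begin{lemd}\label{adm}
The admissible charts cover $Y$.
\end{lemd}

\begin{proof}
Let $\CB_a$ be generated by the germs of the functions $\re\ul f$, $f\in A$. By Lemma \ref{coord}, the map $T:=(\re\ul t,\im\ul t)$ on $U$ satisfies the assumptions of Lemma \ref{lip}, and the resulting chart is admissible. Its translates cover $Y$.
\end{proof}

By homogeneity and invariance of domain, all topological charts of $Y$ have the same dimension $n$.

\subsection{Higher regularity}
Theorem \ref{homog} follows from Lemma \ref{adm} and the next result.

\begin{prpd}
For all $r\in\BN$ and $f\in A$, the function $\ul f$ is of class $\RC^r$ in every admissible chart.
\end{prpd}

\begin{proof}
We may assume that $n>0$. The case $r=0$ is clear. Assume the assertion for $r$, so that the transition maps are of class $\RC^r$. Given an admissible chart $s$ at $a$, let $\CB_a$ consist of the germs $h_1/h_2$, where $h_2(a)\ne0$ and $h_1,h_2$ are real polynomials in the functions
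\[
\partial_s^\alpha\,\re\ul f\qquad(f\in A,\ \abs\alpha\le r).
\]
By the chain rule and Cramer's rule, $\CB_a$ does not depend on $s$. Thus the family $\{\CB_a\}$ is $G$-invariant. Let $U$ and $t$ be as in Lemma \ref{coord}, and fix an admissible chart $s$ with nonempty domain $W\subset U$.

\smallskip
\noindent\emph{Step 1: existence of the derivatives of order $r+1$.}
Consider the embedding
\[
T:=(\partial_s^\alpha\,\re\ul t,\ \partial_s^\alpha\,\im\ul t)_{\abs\alpha\le r}
\]
of $W$. For $a\in W$ and $f\in A$, write
\begin{equation}\label{taylor}
f=P(t)+f',\qquad f'\in I_a^{r+2},
\end{equation}
with $P$ a polynomial. Let $\abs\alpha\le r$. Then $\partial_s^\alpha P(\ul t)$ is a polynomial in $T$. By Leibniz's rule, $\partial_s^\alpha\ul{f'}$ is a sum of products of continuous functions, each product having at least two undifferentiated factors from $I_a$. By Lemma \ref{coord}(a), it is $O(\abs{\ul t-t(a)}^2)$. Hence all germs in $\CB_a$ have expansions \eqref{expan}.

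Let $\sigma$ be given by Lemma \ref{lip}. Both $T\circ\sigma^{-1}$ and $s\circ\sigma^{-1}$ are Lipschitz, and the latter is a homeomorphism between nonempty open subsets of $\R^n$. Lipschitz maps are differentiable almost everywhere, and the volume of the image is at most the integral of the absolute value of the Jacobian (\cite[3.1.6 and 3.2.3]{Fe}). So at some point $\sigma(a)$ both maps are differentiable and the derivative of $s\circ\sigma^{-1}$ is invertible. Then $T\circ s^{-1}$ is differentiable at $s(a)$. By \eqref{expan},
\begin{equation}\label{D}
\text{every germ in $\CB_a$ is differentiable at $a$.}
\end{equation}
This property is independent of the admissible chart. Indeed, the components of another such chart $s'$ belong to $\CB_a$. So $s'\circ s^{-1}$ is differentiable at $s(a)$, and its derivative is invertible because the map is locally bi-Lipschitz. By homogeneity, \eqref{D} holds at every point of $Y$.

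\smallskip
\noindent\emph{Step 2: boundedness on an open set.}
For $b\in W$ and $\abs\alpha\le r$, the functional $f\mapsto\partial_s^\alpha\ul f(b)$ is an iterated limit of sequences of difference quotients. It is therefore continuous by the Banach--Steinhaus theorem. Let $K\subset W$ be a closed coordinate ball. Let $F_m$ be the closed set of those $a\in K$ for which
\[
\abs{\partial_s^\alpha\ul f(b)-\partial_s^\alpha\ul f(a)}\le p_m(f)\abs{s(b)-s(a)}\qquad(b\in K,\ f\in A,\ \abs\alpha\le r).
\]
By \eqref{D} and the Banach--Steinhaus theorem, the sets $F_m$ cover $K$. So one of them contains a nonempty open subset $W'$ of $W$. On $W'$, the derivatives of order $r+1$ of each $\ul f$ are bounded.

\smallskip
\noindent\emph{Step 3: continuity.}
The finitely many derivatives of order $r+1$ of $\ul t$ are of the first Baire class. Hence they have a common point of continuity $a\in W'$. Decompose $f\in A$ at this point as in \eqref{taylor}. The derivatives of order $r+1$ of $P(\ul t)$ are continuous at $a$. So are those of $\ul{f'}$, since each of their terms is a locally bounded function times an undifferentiated factor from $I_a$. It follows that
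\[
\text{the first derivatives of every germ in $\CB_a$ are continuous at $a$.}
\]
By the chain rule, this property too is independent of the admissible chart. By homogeneity it holds everywhere, which proves the assertion for $r+1$.
\end{proof}

\section{Construction of the formal manifold}\label{sec:formal}

In this section $A$ satisfies (F1)--(F3), and $X:=X(A)$. By Lemma \ref{basic}, Theorem \ref{homog} applies to each orbit. Thus $X$ is a second countable smooth manifold, $\Aut(A)$ acts on it by diffeomorphisms, and $f\mapsto\ul f$ maps $A$ to $\RC^\infty(X)$. This map is continuous by the closed graph theorem.

\subsection{Absence of holomorphic directions}
The next proposition takes the place of an involution. For related uses of homogeneity in the theory of uniform algebras, see \cite{Iz}.

\begin{prpd}\label{real}
For every $a\in X$, the differentials $d\ul f(a)$, $f\in A$, span $T_a^*X\otimes\C$.
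\end{prpd}

\begin{proof}
Let $Y$ be the orbit of $a$, and put $n:=\dim Y$. The dimension $m$ of the span is constant on $Y$. Suppose that $m<n$, and choose $z_1,\dots,z_m\in I_a$ with independent differentials at $a$. Near $a$, each $d\ul f$ is a linear combination of the $d\ul{z_i}$. By Theorem \ref{homog}, the $d\ul{z_i}$ and their conjugates span the complexified cotangent space. So $\ul z$ embeds a neighborhood of $a$ as a generic submanifold $\Sigma\subset\C^m$ of CR dimension $q:=n-m\geq1$, and every $\ul f$ becomes a CR function on $\Sigma$. After a complex linear change of coordinates, $\Sigma$ is given near $0$ by
\[
\im\zeta=\phi(w,\re\zeta),\qquad(w,\zeta)\in\C^q\times\C^{m-q},
\]
where $\phi$ is smooth, $\phi(0)=0$ and $d\phi(0)=0$. By the theorem of Baouendi and Treves \cite{BT}, there is a neighborhood $\Sigma'$ of $0$ in $\Sigma$ on which every smooth CR function on $\Sigma$ is a uniform limit of holomorphic polynomials.

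We attach an analytic disc to $\Sigma'$ by Bishop's method \cite{Bi}. Let $\BD$ be the open unit disc, let $\mathcal H$ be harmonic conjugation on $\partial\BD$, and put $w_\varepsilon(\xi):=(\varepsilon\xi,0,\dots,0)$. For small $\varepsilon>0$, the implicit function theorem gives a solution $u$ of
\[
u+\mathcal H(\phi(w_\varepsilon,u))=0
\]
in the Sobolev space $H^1(\partial\BD;\R^{m-q})$, which tends to $0$ with $\varepsilon$. Then $(w_\varepsilon,u+\sqrt{-1}\,\phi(w_\varepsilon,u))$ extends to a nonconstant continuous map $\Delta:\overline\BD\to\C^m$ that is holomorphic on $\BD$. For small $\varepsilon$ we have $\Delta(\partial\BD)\subset\Sigma'$.

By the approximation theorem, $f\mapsto\ul f\circ\ul z^{-1}\circ\Delta|_{\partial\BD}$ is a homomorphism from $A$ to the disc algebra. It gives a continuous map $\gamma:\overline\BD\to X$ such that $\ul z\circ\gamma=\Delta$ and all the functions $\ul f\circ\gamma$ are holomorphic on $\BD$. The image lies in $Y$, because $Y$ is open and closed. By homogeneity, every point of $Y$ is the center $\gamma(0)$ of a nonconstant disc on which all $\ul f$ are holomorphic.

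Take $g$ as in Lemma \ref{basic}. The set $K$ on which $\abs{\ul g}$ attains its maximum over $Y$ is compact and nonempty. By compactness and Theorem \ref{homog}, finitely many elements $f_i\in A$ separate the points of $K$. Take a disc $\gamma$ whose center maximizes $\sum_i\abs{\ul{f_i}}^2$ on $K$. By the maximum principle $\ul g\circ\gamma$ is constant, so $\gamma$ takes values in $K$. By the maximum principle again, all $\ul{f_i}\circ\gamma$ are constant. Hence $\gamma$ is constant, a contradiction.
\end{proof}

\subsection{Jets along the derivations}
We now embed $A$ in the algebra of an auxiliary formal manifold. For an open set $V\subset X$, let $\CI_r(V)$ be the ideal of $\RC^\infty(V)\otimes A$ formed by the elements $\sum\phi_i\otimes f_i$ such that
\[
\sum_i\phi_i\,\ul{Df_i}=0\quad\text{on $V$, for all }D\in\CD_r(A).
\]
Let $\CJ_r$ be the sheaf associated to $V\mapsto(\RC^\infty(V)\otimes A)/\CI_r(V)$. Define
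\[
\CJ:=\varprojlim_r\CJ_r,\qquad\theta:A\to\CJ(X),\quad f\mapsto1\otimes f.
\]
The group $\Aut(A)$ acts on $(X,\CJ)$, and $\theta$ is equivariant.

\begin{lemd}\label{jets}
The pair $(X,\CJ)$ is a formal manifold with reduction $X$, and $\theta$ is a topological embedding. Every $a\in X$ has a neighborhood $U$ with an identification $\CJ|_U=\RC^\infty_U[[\tau_1,\dots,\tau_N]]$, and an element $h\in A$ with no zero in $U$, such that the image of $A[h^{-1}]$ in $\CJ(U)$ is stable under all $\partial_{\tau_i}$.
\end{lemd}

\begin{proof}
For $b\in X$, let $R_b\subset\Der_b$ consist of the functionals $f\mapsto(\delta f)(b)$, where $\delta$ is a derivation of $A$. Its dimension $N$ is constant on the orbit $Y$ of $a$. Choose derivations $\delta_1,\dots,\delta_N$ and elements $t_1,\dots,t_N$ such that $h:=\det(\delta_it_j)$ is nonzero at $a$. Put $U:=\{b\in Y: h(b)\ne0\}$ and $A_h:=A[h^{-1}]$. Each $f\in A_h$ defines a smooth function $\ul f$ on $U$.

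Let $\CL$ be the $A_h$-span of the extensions to $A_h$ of the derivations of $A$. It is a Lie algebra. It contains elements $\partial_1,\dots,\partial_N$ such that $(\partial_it_j)$ is the identity matrix. With $\CL_0:=\{\delta\in\CL:\delta t_j=0\text{ for all }j\}$, we have
\[
[\partial_i,\CL_0]\subset\CL_0\quad\text{and}\quad[\partial_i,\partial_j]\in\CL_0.
\]
For $b\in U$, the map $R_b\to\C^N$, $\lambda\mapsto\lambda(t)$, is bijective. Hence $\ul{\delta f}=0$ on $U$ for all $\delta\in\CL_0$ and $f\in A_h$. Commuting $\delta$ to the left, we obtain by induction on $j$ that
\begin{equation}\label{kill}
\ul{\partial_{i_1}\cdots\partial_{i_j}\delta f}=0\qquad(\delta\in\CL_0,\ f\in A_h).
\end{equation}
In particular, $\ul{\partial_{i_1}\cdots\partial_{i_j}f}$ does not depend on the order of the indices. So
\[
\vartheta:A_h\to\RC^\infty(U)[[\tau_1,\dots,\tau_N]],\qquad f\mapsto\sum_\alpha\frac{1}{\alpha!}\,\ul{\partial^\alpha f}\;\tau^\alpha
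\]
is a homomorphism satisfying $\vartheta\circ\partial_i=\partial_{\tau_i}\circ\vartheta$. For $\delta\in\CL$ we have $\delta-\sum(\delta t_i)\partial_i\in\CL_0$, so \eqref{kill} gives $\vartheta\circ\delta=\sum_i\vartheta(\delta t_i)\,\partial_{\tau_i}\circ\vartheta$. Consequently, for each $D\in\CD_r(A)$ there are $c_\alpha\in\RC^\infty(U)$ such that
\begin{equation}\label{normal}
\ul{Df}=\sum_{\abs\alpha\le r}c_\alpha\,\ul{\partial^\alpha f}\quad\text{on $U$, for all }f\in A.
\end{equation}
Conversely, $h^j\partial^\alpha$ is induced by an element of $\CD_{\abs\alpha}(A)$ when $j$ is large. Thus for every open $V\subset U$, the ideal $\CI_r(V)$ is the kernel of
\[
\RC^\infty(V)\otimes A\to\RC^\infty(V)[[\tau]]/(\tau)^{r+1},\qquad\phi\otimes f\mapsto\phi\,\vartheta(f).
\]
This map is surjective because $\vartheta(t_i)=\ul{t_i}+\tau_i$. We obtain the required identification, under which $\theta=\vartheta$ on $A$.

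The coefficients $\ul{\partial^\alpha f}\in\RC^\infty(U)$ depend continuously on $f\in A$, by Lemma \ref{basic} and the continuity of $A\to\RC^\infty(X)$. So $\theta$ is continuous. By \eqref{normal} and compactness, every defining seminorm $\abs f_D$ is bounded by a continuous seminorm of $\theta(f)$. Since $A$ is Hausdorff, $\theta$ is a topological embedding.
\end{proof}

\subsection{The structure sheaf}
Let $\CO\subset\CJ$ be the subsheaf of algebras formed by the sections that are annihilated by every locally defined derivation of $\CJ$ annihilating $\theta(A)$.

\begin{prpd}\label{sheaf}
The pair $(X,\CO)$ is a formal manifold with reduction $X$. The map $\theta:A\to\CO(X)$ is a topological embedding, and $A\to\CO_a/\m_a^2$ is surjective for every $a\in X$.
\end{prpd}

\begin{proof}
Let $a$, $U$ and $h$ be as in Lemma \ref{jets}. We may assume that $U$ lies in the orbit of $a$ and has smooth coordinates $s_1,\dots,s_n$. For $u\in\CJ(U)$, put
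\[
\nabla u:=(\partial_{s_1}u,\dots,\partial_{s_n}u,\partial_{\tau_1}u,\dots,\partial_{\tau_N}u).
\]
The vectors $(\nabla\theta f)(b)$, $f\in A$, form the image of $I_b$ in the cotangent space of $\CJ$ at $b$. By equivariance, its dimension $\rho$ is independent of $b\in U$. This space is unchanged if $f$ ranges over $A[h^{-1}]$.

Consider all minors of size $\rho+1$ of matrices with rows $\nabla\theta f$, $f\in A[h^{-1}]$. Their constant terms in $\tau$ vanish. By Lemma \ref{jets}, their linear span is stable under all $\partial_{\tau_i}$. Hence these minors are zero.

By Proposition \ref{real}, there are $z_1,\dots,z_n\in A$ such that the $d\ul{z_i}(a)$ form a basis of $T^*_aX\otimes\C$. Put $k:=\rho-n$, and choose $w_1,\dots,w_k\in A$ so that the $\rho$ vectors $(\nabla\theta z_i)(a)$, $(\nabla\theta w_j)(a)$ are independent. After shrinking $U$, the $d\ul{z_i}$ form a frame, and the rows $\nabla\theta z_i$, $\nabla\theta w_j$ have an invertible minor of size $\rho$. Every $\nabla\theta f$ is then a $\CJ(U)$-linear combination of these rows. Every local derivation of $\CJ$ is a $\CJ$-linear combination of the $\partial_{s_i}$ and $\partial_{\tau_j}$ (\cite[Corollary 3.12]{CSW1}). Therefore
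\begin{equation}\label{test}
\text{a local derivation annihilating all $\theta z_i$ and $\theta w_j$ annihilates $\theta(A)$.}
\end{equation}

We next change the chart. Let $L_1,\dots,L_n$ be the complex vector fields dual to the $d\ul{z_i}$. They commute, and
\[
\sigma(\phi):=\sum_\alpha\frac1{\alpha!}(L^\alpha\phi)\,(\theta z-\ul z)^\alpha
\]
defines a homomorphism $\sigma:\RC^\infty_U\to\CJ|_U$ of sheaves of algebras. It satisfies
\[
\sigma(\phi)\equiv\phi\bmod(\tau),\qquad\sigma(\ul{z_i})=\theta z_i,\qquad
(\nabla\sigma(\phi))(a)=\sum_i(L_i\phi)(a)(\nabla\theta z_i)(a).
\]
So the elements $\eta_j:=\theta w_j-\sigma(\ul{w_j})$, $1\le j\le k$, lie in the ideal $(\tau)$, and their linear terms are independent at $a$. Choose $\eta_{k+1},\dots,\eta_N$ among the $\tau_i$, and shrink $U$, so that the linear terms of $\eta_1,\dots,\eta_N$ form an invertible matrix on $U$. Then
\[
\RC^\infty_U[[y_1,\dots,y_N]]\to\CJ|_U,\qquad\sum_\beta\phi_\beta\,y^\beta\mapsto\sum_\beta\sigma(\phi_\beta)\,\eta^\beta
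\]
is an isomorphism, since it is one on the associated graded algebras.

In this new chart, $\theta z_i=\ul{z_i}$ and $\theta w_j=\ul{w_j}+y_j$. By \eqref{test}, the local derivations annihilating $\theta(A)$ are exactly the combinations of $\partial_{y_{k+1}},\dots,\partial_{y_N}$. Hence
\[
\CO|_U=\RC^\infty_U[[y_1,\dots,y_k]].
\]
This shows that $(X,\CO)$ is a formal manifold, and that $1$, $\theta z_i$, $\theta w_j$ span $\CO_a/\m_a^2$. It also shows that the smooth topology of $\CO(X)$ is induced by that of $\CJ(X)$. Lemma \ref{jets} now gives the remaining assertion.
\end{proof}

\section{A density theorem for formal functions}\label{sec:dense}

In this section we complete the proof of Theorem \ref{main} by means of the following result.

\begin{thmd}\label{dense}
Let $(M,\CO)$ be a second countable formal manifold, and let $A\subset\CO(M)$ be a subalgebra. Assume that evaluation is a homeomorphism $M\to X(A)$, and that $A\to\CO_a/\m_a^2$ is surjective for all $a\in M$. Then $A$ is dense in $\CO(M)$.
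\end{thmd}

We adapt the classical method of approximation on totally real submanifolds, due to H\"ormander and Wermer \cite{HW} and to Nirenberg and Wells \cite{NW}. See also Freeman \cite{Fr} for function algebras on manifolds.

\subsection{Totally real submanifolds}
A smooth submanifold $\Sigma\subset\C^l$ is totally real if the forms $dz_i$ span its complexified cotangent spaces. We call a smooth function $F$ almost holomorphic along $\Sigma$ if $\bar\partial F$ vanishes to infinite order at every point of $\Sigma$.

Recall that if $\Sigma$ is totally real and closed in an open set $\Omega\subset\C^l$, then every $\phi\in\RC_{\mathrm c}^\infty(\Sigma)$ has an extension $F\in\RC^\infty_{\mathrm c}(\Omega)$ that is almost holomorphic along $\Sigma$. Indeed, by a partition of unity on $\Sigma$, we may assume that $dz_1,\dots,dz_d$ form a frame on $\Sigma$ near $\supp\phi$. Let $L_1,\dots,L_d$ be the dual vector fields. One then applies Whitney's extension theorem to the jet whose derivatives in $z_1,\dots,z_d$ are the $L^\alpha\phi$ and whose other derivatives are zero.

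\begin{lemd}\label{approx}
Let $\Sigma\subset\C^l$ be a totally real submanifold, and let $S\subset\Sigma$ be compact. Let $F\in\RC^\infty(\C^l)$ be almost holomorphic along $\Sigma$. Then there are functions $H_\varepsilon$, each holomorphic near $S$, such that $\partial_z^\alpha H_\varepsilon\to\partial_z^\alpha F$ uniformly on $S$ as $\varepsilon\to0$, for every $\alpha$.
\end{lemd}

\begin{proof}
As $\Sigma$ is totally real, the squared distance $\varrho$ to $\Sigma$ is smooth and strictly plurisubharmonic on some open neighborhood $\Omega$ of $S$. Choose $\chi\in\RC_{\mathrm c}^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ near $S$. Put
\[
\Omega_\varepsilon:=\{z\in\Omega:\varrho(z)<\varepsilon^2\chi(z)\}\subset\supp\chi .
\]
For small $\varepsilon>0$, the function $-\log(\varepsilon^2\chi-\varrho)$ is a plurisubharmonic exhaustion of $\Omega_\varepsilon$. So $\Omega_\varepsilon$ is pseudoconvex. It contains the open ball of radius $\varepsilon$ about each point of $S$.

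On a bounded pseudoconvex open set, $\bar\partial$ can be solved with an $L^2$-estimate whose constant depends only on a bound for the diameter (\cite[Theorem 4.4.2]{Ho}). Every derivative of $\bar\partial F$ is $O(\varepsilon^j)$ on $\Omega_\varepsilon$ for all $j$. So there is $v_\varepsilon$ with $\bar\partial v_\varepsilon=\bar\partial F$ on $\Omega_\varepsilon$ and $\norm{v_\varepsilon}_{L^2}=O(\varepsilon^j)$ for all $j$. For a derivative of given order, the interior elliptic estimate for $\bar\partial$ on a ball of radius $\varepsilon$ loses only a fixed power of $\varepsilon$. Hence every derivative of $v_\varepsilon$ tends to zero uniformly on $S$. Take $H_\varepsilon:=F-v_\varepsilon$.
\end{proof}

\subsection{Proofs of Theorems \ref{dense} and \ref{main}}\ \medskip

\noindent\textbf{Proof of Theorem \ref{dense}:}
Fix $r\in\BN$ and finitely many nonempty compact sets $K_\nu$, each contained in a chart. Taking Taylor polynomials at the points of these sets defines a homomorphism
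\[
\kappa:\CO(M)\to\prod_\nu\RC\bigl(K_\nu;\,\C[x,y]/(x,y)^{r+1}\bigr)
\]
to a Banach algebra, where the numbers of variables depend on the chart. The seminorms $\norm{\kappa(\,\cdot\,)}$ form a fundamental system for the smooth topology. Let $B$ be the closure of $\kappa(A)$. It is enough to prove that $\kappa(\CO(M))\subset B$.

The character space of $B$ is a compact subset $K$ of $X(A)=M$, and it contains every $K_\nu$. Let $W$ be a relatively compact open neighborhood of $K$. By compactness, there is $f=(f_1,\dots,f_l)\in A^l$ such that the $f_i-f_i(b)$ span $\m_b/\m_b^2$ for all $b\in\overline W$. Then $\ul f$ is locally injective on $\overline W$. After adding finitely many elements to $f$, it is injective there. Thus $\Sigma:=\ul f(W)$ is a totally real submanifold of $\C^l$, and $\ul f(K)$ is the joint spectrum of $\kappa(f)$ in $B$.

Let $a\in K$, and choose a chart $(\R^n)^{(k)}$ at $a$ that is contained in $W$. By Borel's lemma, $f$ is the Taylor series along $\R^n=\R^n\times\{0\}$ of a smooth map $\wt f:\R^{n+k}\to\C^l$. By the spanning condition, $\wt f$ embeds a small ball $\wt W$ about $a$ as a totally real submanifold $\wt\Sigma$. Choose an open ball $\Omega$ about $f(a)$ so small that $\wt\Sigma\cap\Omega$ is closed in $\Omega$ and
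\[
W_a:=\{b\in\overline W: f(b)\in\Omega\}\subset\wt W\cap\R^n.
\]

Let $u\in\CO(M)$ have compact support in $W_a$. It is the Taylor series of a smooth function $\wt u$ with compact support in $\wt W\cap\wt f^{-1}(\Omega)$. Choose $F\in\RC^\infty_{\mathrm c}(\Omega)$, almost holomorphic along $\wt\Sigma$, with $F\circ\wt f=\wt u$ on $\wt W$. Since $\Sigma\cap\Omega\subset\wt\Sigma$, the function $F$ is almost holomorphic along $\Sigma$. For every $b\in W$, we have
\begin{equation}\label{chain}
u\equiv\sum_{\abs\alpha\le r}\frac{(\partial_z^\alpha F)(f(b))}{\alpha!}\,(f-f(b))^\alpha\mod\m_b^{r+1}.
\end{equation}
For $b\in W_a$ this is the chain rule, and for the other points both sides vanish.

Let $H_\varepsilon$ be given by Lemma \ref{approx} with $S=\ul f(K)$. The holomorphic functional calculus yields elements $H_\varepsilon(\kappa(f))\in B$. This calculus commutes with continuous unital homomorphisms, and in a finite-dimensional local algebra it is given by Taylor's formula (see \cite[Chapter I, \S4]{Bo}). Hence the value of $H_\varepsilon(\kappa(f))$ at $b\in K_\nu$ is the right-hand side of \eqref{chain} with $H_\varepsilon$ in place of $F$. Therefore $H_\varepsilon(\kappa(f))\to\kappa(u)$, and $\kappa(u)\in B$.

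By a partition of unity (\cite[Proposition 2.3]{CSW1}), every formal function agrees near $K$ with a finite sum of such functions $u$. This proves the theorem. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{main}:}
The conditions are necessary, and the two topologies agree, by Proposition \ref{nec}. Conversely, assume (F1)--(F3). Proposition \ref{sheaf} gives a second countable formal manifold $(X(A),\CO)$ and a topological embedding $\theta:A\to\CO(X(A))$. The image is closed because $A$ is complete, and it is dense by Theorem \ref{dense}. So $\theta$ is an isomorphism. \qed

\section{Homomorphisms and examples}\label{sec:morph}

In this section we prove the categorical statements, and show that the conditions of Theorem \ref{main} are independent.

\subsection{Homomorphisms without continuity}\ \medskip

\noindent\textbf{Proof of Theorem \ref{morph}:}
By \cite[Theorem 1.8]{CSW1}, morphisms of formal manifolds correspond bijectively to continuous homomorphisms. An algebra isomorphism preserves the derivation topologies, so (a) follows from Proposition \ref{nec}.

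For (b), suppose first that $\mathcal U$ is a nonprincipal countably complete ultrafilter on $\pi_0(M')$. Choose a point $a_Z$ in each component $Z$. Countably many subsets separate the points of $\C$, so for $f\in\CO'(M')$ the function $Z\mapsto f(a_Z)$ is constant on a member of $\mathcal U$. This constant defines a character that annihilates every $1_Z$. It is not induced by a morphism from a point to $M'$.

Now suppose that no such ultrafilter exists, and let $\chi$ be a character of $\CO'(M')$. The sets $S$ of components with $\chi(1_S)=1$ form an ultrafilter. Given a partition $\pi_0(M')=\bigsqcup_{j\in\BN}S_j$, put $g:=\sum_jj\,1_{S_j}$. By \eqref{range}, $j_0:=\chi(g)\in\BN$. The formal function $g-j_0+1_{S_{j_0}}$ is invertible, so $\chi(1_{S_{j_0}})\neq0$. Hence the ultrafilter is countably complete, and $\chi(1_Z)=1$ for some component $Z$.

Let $\psi:\CO'(M')\to\CO(M)$ be a homomorphism. To prove that it is continuous, we may assume that $M$ is connected and nonempty. By the previous paragraph, the idempotent $\psi(1_Z)$ is nonzero for some component $Z$ of $M'$, and so it equals $1$. Thus we may also assume that $M'$ is connected. Both algebras are then Fr\'echet.

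For $a\in M$, let $b$ be the character $f\mapsto\psi(f)(a)$. The composite of $\psi$ with $\CO(M)\to\CO_a/\m_a^r$ annihilates $I_b^r$. It is therefore continuous, by Lemma \ref{open} and Proposition \ref{nec}. The continuous maps $\CO(M)\to\CO_a/\m_a^r$ separate the elements of $\CO(M)$, so $\psi$ is continuous by the closed graph theorem. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor}:}
The anti-equivalence in (a) follows from Theorems \ref{main} and \ref{morph}(b). A formal manifold is a smooth manifold exactly when its formal functions are determined by their values, which gives the last assertion of (a). For (b), note that the components of a formal manifold are second countable, and that \eqref{functor} takes disjoint unions to topological products. Then apply Theorem \ref{main} and \cite[Theorem 1.8]{CSW1}. \qed

\subsection{Independence of the conditions}\label{sec:examples}
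Each algebra below satisfies two of the conditions and is not the algebra of a formal manifold.

\begin{exampled}
The algebra $\C[y]/(y^2)$ satisfies (F2) and (F3). So does the algebra of complex-valued real analytic functions on the circle: its characters are the points, their kernels are principal, and rotations act transitively. The first algebra has a nonzero nilpotent element. The second is an integral domain with more than one character.
\end{exampled}

\begin{exampled}
Let $A$ be the algebra of continuous functions on the Cantor set. Since $I_a=I_a^2$ for all $a$, it has no nonzero derivation. So its derivation topology is that of uniform convergence, and (F1) holds. The Cantor set is homogeneous, so (F3) holds.
\end{exampled}

\begin{exampled}
Let $A$ consist of the pairs in $\RC^\infty(\R)\times\RC^\infty(\R)$ whose two entries have the same Taylor series at $0$. Write $x$ for the pair $(x,x)$. The quotient $A/(x-c)A$ is zero for $c\notin\R$, is $\C$ for $c=0$, and is $\C\times\C$ for the other $c$. Thus $X(A)$ consists of two lines glued at a point, and (F2) holds. Moreover, $x-x(a)$ spans $I_a/I_a^2$ for every $a$. So every derivation is a multiple of $d/dx$, the derivation topology is induced by $\RC^\infty(\R)\times\RC^\infty(\R)$, and (F1) holds.

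All completed local rings of $A$ at characters are isomorphic to $\C[[x]]$, and the module of derivations is free of rank one. Hence these regularity properties cannot replace (F3).
\end{exampled}

\end{document}
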